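\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\d{\mathrm d}\def\pt{\partial_t}\def\eps{\varepsilon}
\def\div{\operatorname{div}}\def\skw{\operatorname{skw}}
\def\vv{\bm v}\def\mm{\bm m}\def\hh{\bm h}\def\nn{\bm n}\def\rr{\bm r}
\def\bb{\bm b}\def\cc{\bm c}\def\dd{\bm d}\def\ee{\bm e}\def\ff{\bm f}
\def\jj{\bm j}\def\kk{\bm k}\def\yy{\bm y}\def\zz{\bm z}\def\grav{\bm g}
\def\FF{\bm F}\def\TT{\bm T}\def\KK{\bm K}\def\Ss{\bm S}\def\DD{\bm D}
\def\WW{\bm W}\def\GG{\bm G}
\def\hc{h_{\rm c}}\def\hext{\hh_{\rm ext}}\def\heff{\hh_{\rm eff}}
\def\xad{\xi_{\rm ad}}\def\mo{\mathring{\mm}}
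\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cP{\mathcal P}
\def\cR{\mathcal R}\def\cT{\mathcal T}\def\cW{\mathcal W}\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}}

\begin{document}

\begin{center}
{\Large\bf A fixed-point proof of existence for finitely-strained\\[.2em]
viscoelastic magnets with ferro-paramagnetic transition}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a simpler proof of Roub\'\i\v cek's theorem on global
energy-conserving weak solutions for the Eulerian model of thermally coupled
viscoelastic magnets at finite strains. The coupled system is neither
regularized nor discretized. Schauder's theorem solves it on a short time
interval, and the energy balances, derived once for the solution itself,
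continue it to any final time. The Gilbert equation with dry friction is
treated as a monotone equation with pivot space $H^1$, and the heat equation by
a linear $L^1$-theory. Several hypotheses and exponents in the original
statement need correction, and we specify each change.
\end{abstract}

\section{Introduction -- existence theory for deforming magnets}

Roub\'\i\v cek \cite{R} proposed an Eulerian model of a viscoelastic magnet
that is strained finitely and loses its spontaneous magnetization on heating.
It couples inertia, Kelvin--Voigt rheology, a Gilbert equation with dry
friction, magnetostatics, and heat transfer. A higher-order viscosity, as in
multipolar fluids \cite{NNS}, keeps the velocity Lipschitz in space. The main
result, \cite[Theorem~3.2]{R}, asserts that weak solutions exist for large
data, have non-negative temperature and some additional regularity, and satisfy
two energy balances.

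Rigid magnets were treated earlier in \cite{PRT}, and a Lagrangian model in
\cite{RT}. The non-magnetic Eulerian problem was solved in \cite{R1} by the
method later used in \cite{R}. Time discretization is an alternative in an
isothermal non-magnetic setting \cite{R2}. Other magnetoelastic models are
analyzed in \cite{BNSS,SS}. We know of no proof of the theorem by a method
other than that of \cite{R}.

That proof builds approximations which inherit the energy structure. It uses a
cut-off in the deformation gradient, a regularization of stresses and heat
sources, and a semi-Galerkin discretization, and removes the three in turn. Our
starting point is that \emph{no energy structure is needed for short times}:
in the norms controlled by the energy, every coupling term either is already
estimated or gains a positive power of the length of the time interval. This
has the following consequences.

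\begin{itemize}
\item[$\oplus$] One application of Schauder's theorem solves the original
system. There is no limit passage in a coupled system, and the energy
calculation is done only once.
\item[$\oplus$] Inverting the friction law and working in the pivot space $H^1$
solves the magnetization flow rule pointwise. The $H^2$-regularity and the
strong convergence of the rate come from the same monotonicity.
\item[$\oplus$] The frozen heat equation is linear. One inequality gives its
$L^1$-theory, the gradient estimate, and non-negativity.
\item[$\oplus$] The condition $s\ge2p/(p{-}2)$ of \cite{R}, which links the
coercivity in the magnetization to the viscosity exponent, is relaxed to $s>2$.
\end{itemize}

\noindent
The statement in \cite{R} cannot be taken literally. Remarks~\ref{rem-compare}
and \ref{rem-sharp} give the details.

\begin{itemize}
\item[$\ominus$] Two printed hypotheses contradict each other, and some signs
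are inconsistent. We adopt the reading indicated by the text and the energy
balances of \cite{R}.
\item[$\ominus$] Square integrability of the external field and a growth bound
for the elastic stress are used there without being listed. We assume both, and
show that neither can be omitted.
\item[$\ominus$] For $d=3$, the stated integrability of $\pt\varrho$ is false in
general. We prove the optimal range.
\item[$\ominus$] We propagate $W^{1,r}$-regularity of the density and the
deformation gradient for $r\le p$. For $r>p$ we obtain everything with $p$ in
place of $r$, and neither prove nor refute the stronger regularity claimed in
\cite{R}.
\end{itemize}

The tools are classical. Monotone evolution equations and the change of pivot
space are taken from Lions \cite[Ch.~2]{L}. The gradient estimate for $L^1$-data
is due to Boccardo and Gallou\"et \cite{BG}; we use the same test function as
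\cite{R}. Solutions defined as limits of approximations appear in \cite{D}. Our
kinetic-energy formula adapts the Lions--Magenes lemma by a commutator of
Friedrichs' type. A local fixed point followed by continuation is a standard
scheme, applied for instance in \cite{W} to a regularized thermoviscoelastic
system. The energy calculation in Step~5 and the order of the estimates in
Step~6 follow \cite{R}. No result of \cite{R} or \cite{R1} is used.

Section~\ref{sec-model} recalls the model and its energetics.
Section~\ref{sec-anal} states the theorem, solves four decoupled problems, and
combines them.

\section{The model and its energetics}\label{sec-model}

\subsection{The thermo-magneto-mechanical system}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded smooth domain with boundary
$\Gamma$ and outer normal $\nn$. Put $I=[0,T]$, $Q=I{\times}\Omega$, and
$\Sigma=I{\times}\Gamma$. The unknowns are the density $\varrho$, velocity
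$\vv$, deformation gradient $\FF$, magnetization $\mm$, magnetostatic potential
$u$, and temperature $\theta$. We use $(\nabla\vv)_{ij}=\partial_jv_i$ and
$(\bb{\otimes}\cc)_{ij}=b_ic_j$, and write
\[
J=\det\FF,\quad \ee(\vv)=\operatorname{sym}\nabla\vv,\quad
\WW(\vv)=\skw\nabla\vv,\quad \dot\mm=\pt\mm+(\vv{\cdot}\nabla)\mm,\quad
\mo=\dot\mm-\WW(\vv)\mm .
\]
The referential free energy $\psi$, the actual exchange coefficient $a$, and
the thermal energy $\omega$ are
\[
\psi=\varphi(\FF,\mm)+\zeta(\FF,\mm,\theta)+\frac{\kappa(\FF)}2|\nabla\mm|^2,
\qquad a=\frac{\kappa(\FF)}J,\qquad
\omega(\FF,\mm,\theta)=\frac{\zeta-\theta\zeta'_\theta}J .
\]
The system reads
\begin{subequations}\label{sys}
\begin{align}
&\pt\varrho=-\div(\varrho\vv),\qquad
\pt\FF=(\nabla\vv)\FF-(\vv{\cdot}\nabla)\FF,\label{sys-tr}\\
&\pt(\varrho\vv)+\div(\varrho\vv{\otimes}\vv)
=\div\big(\TT{+}\KK{+}\Ss{+}\DD-\div(\mathscr H{+}\mathscr S)\big)
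-\mu_0(\nabla\mm)^\top\hh+\varrho\grav,\label{sys-v}\\
&\tau\mo+\hc(\FF,\theta)\operatorname{Dir}(\mo)-\GG\mo\ni
\heff:=\mu_0\hh-\psi'_{\mm}/J+\div(a\nabla\mm),\label{sys-m}\\
&\Delta u=\div(\chi_\Omega\mm)\ \text{ on }\R^d,\qquad
\hh=\hext+\nabla u,\label{sys-u}\\
&\pt w+\div\big(w\vv-\cK(\FF,\theta)\nabla\theta\big)=\xi+\xad,\qquad
w=\omega(\FF,\mm,\theta).\label{sys-w}
\end{align}
\end{subequations}
Here $\operatorname{Dir}$ is the subdifferential of the Euclidean norm, and
$\GG=\GG(\FF,\mm,\theta)$ is a skew-symmetric matrix. The gyromagnetic term of
\cite{R} is $\GG\rr=\mm{\times}\rr/\gamma$. The magnetic force in
\eqref{sys-v} equals $\mu_0(\nabla\hh)^\top\mm-\mu_0\nabla(\hh{\cdot}\mm)$. The
stresses and heat sources are
\begin{align*}
&\TT=\psi'_{\FF}\FF^\top\!/J,\qquad \KK=-a(\nabla\mm)^\top\nabla\mm,\qquad
\Ss=\skw\big((\psi'_{\mm}/J-\mu_0\hh)\otimes\mm\big),\\
&\DD=\nu_1|\ee(\vv)|^{p-2}\ee(\vv),\qquad
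\mathscr H=\nu_2|\nabla^2\vv|^{p-2}\nabla^2\vv,\qquad
\mathscr S_{ijk}=\tfrac a2(m_j\partial_km_i-m_i\partial_km_j),\\
&\xi=\nu_1|\ee(\vv)|^p+\nu_2|\nabla^2\vv|^p+\tau|\mo|^2+\hc|\mo|,\qquad
\xad=\TT_\zeta{:}\nabla\vv+\zeta'_{\mm}{\cdot}\dot\mm/J,
\end{align*}
where $\TT_\zeta=\zeta'_{\FF}\FF^\top\!/J$. On $\Gamma$ we impose
\begin{equation}\label{bc}
\vv{\cdot}\nn=0,\qquad(\nn{\cdot}\nabla)\mm=0,\qquad
\cK\nabla\theta{\cdot}\nn=h(\theta)+\tfrac12\nu_\flat|\vv|^p,
\end{equation}
together with the natural conditions contained in \eqref{weak-v} below, which
involve a traction $\kk$ and the friction $\nu_\flat|\vv|^{p-2}\vv$. Initial
values $\varrho_0,\vv_0,\FF_0,\mm_0,\theta_0$ are prescribed.

We take the decaying solution $u$ of \eqref{sys-u}. Then $\nabla u$ is the
orthogonal projection of $\chi_\Omega\mm$ onto the gradients in $L^2(\R^d)$.
Hence $\mm\mapsto\nabla u|_\Omega$ is symmetric on $L^2(\Omega)$ with norm at
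most $1$, and $\int_\Omega\nabla u{\cdot}\mm=\int_{\R^d}|\nabla u|^2$. For $d=3$
the map $\mm\mapsto u$ is bounded into $H^1(\R^3)$. For $d=2$ only $\nabla u$
need be square integrable, and only $\nabla u$ enters the model.

\subsection{The energy balances}

The magneto-mechanical energy and the power of the loads are
\begin{align*}
\cE&=\int_\Omega\Big(\frac\varrho2|\vv|^2+\frac\varphi J+\frac a2|\nabla\mm|^2
-\mu_0\hh{\cdot}\mm\Big)+\frac{\mu_0}2\int_{\R^d}|\nabla u|^2,\\
\cP&=\int_\Omega\big(\varrho\grav{\cdot}\vv-\mu_0\pt\hext{\cdot}\mm\big)
+\int_\Gamma\kk{\cdot}\vv .
\end{align*}
The \emph{energy-dissipation balance} and the \emph{total energy balance} are
\begin{align}
&\cE\Big|_0^t+\int_0^t\Big(\int_\Omega\xi+\int_\Gamma\nu_\flat|\vv|^p\Big)
=\int_0^t\Big(\cP-\int_\Omega\xad\Big),\label{mech}\\
&\Big(\cE+\int_\Omega w\Big)\Big|_0^t
+\int_0^t\!\!\int_\Gamma\frac{\nu_\flat}2|\vv|^p
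=\int_0^t\Big(\cP+\int_\Gamma h(\theta)\Big).\label{total}
\end{align}

\section{The analysis -- weak solutions of \eqref{sys}}\label{sec-anal}

\subsection{Weak solutions and the main result}

Function spaces are over $\Omega$ unless indicated otherwise, target spaces are
omitted, and $\|\cdot\|_c$ is the norm of $L^c(\Omega)$. For $p>d$, let
$V=\{\vv\in W^{2,p};\ \vv{\cdot}\nn=0\text{ on }\Gamma\}\subset C^1(\bar\Omega)$
with the equivalent norm given by
\[
\|\vv\|_V^p=\nu_1\|\ee(\vv)\|_p^p+\nu_2\|\nabla^2\vv\|_p^p
+\nu_\flat\|\vv\|_{L^p(\Gamma)}^p .
\]
The viscous forces are the derivative $\cA:V\to V^*$ of
$\frac1p\|\cdot\|_V^p$. This operator is continuous and bounded on bounded
sets. Since $p>2$,
\begin{equation}\label{mono}
\langle\cA\vv,\vv\rangle=\|\vv\|_V^p,\qquad
\langle\cA\vv-\cA\tilde\vv,\vv-\tilde\vv\rangle\ge c\|\vv-\tilde\vv\|_V^p .
\end{equation}
The remaining internal forces form the functional
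\begin{equation}\label{Pi}
\langle\Pi,\tilde\vv\rangle=\int_\Omega(\TT{+}\KK{+}\Ss){:}\nabla\tilde\vv
+\mathscr S_{ijk}\partial_j\partial_k\tilde v_i
+\mu_0\hh{\cdot}(\tilde\vv{\cdot}\nabla)\mm .
\end{equation}
Finally, let $H^2_{\rm N}=\{\mm\in H^2;\ (\nn{\cdot}\nabla)\mm=0\text{ on }\Gamma\}$ and
$\cM=L^2(I;H^2_{\rm N})\cap H^1(I;L^2)\cap C(I;H^1)$. Intersections carry the
sum of the norms.

\begin{definition}[Weak solutions]\label{def}
Let $\varrho,\FF\in C(I;W^{1,r})\cap W^{1,p}(I;L^r)$ with $\varrho,J>0$ on
$\bar Q$, let $\vv\in C(I;L^2)\cap L^p(I;V)$, $\mm\in\cM$, and
$0\le\theta\in C(I;L^1)\cap L^1(I;W^{1,1})$, and let $u$ be given by
\eqref{sys-u}. These functions form a weak solution if they take the initial
values, \eqref{sys-tr} and \eqref{sys-m} hold a.e.\ in $Q$,
\begin{equation}\label{weak-v}
\pt(\varrho\vv)+\div(\varrho\vv{\otimes}\vv)+\cA\vv+\Pi=\varrho\grav+\kk
\quad\text{in }L^1(I;V^*),
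\end{equation}
and, for all $\phi\in W^{2,p}$ and $t\in I$,
\begin{equation}\label{weak-w}
\int_\Omega w\phi\Big|_0^t+\int_0^t\!\!\int_\Omega(\cK\nabla\theta-w\vv){\cdot}\nabla\phi
=\int_0^t\!\!\int_\Omega(\xi+\xad)\phi
+\int_0^t\!\!\int_\Gamma\Big(h(\theta)+\frac{\nu_\flat}2|\vv|^p\Big)\phi .
\end{equation}
\end{definition}

This notion is stronger than \cite[Definition~3.1]{R}. The integral identities
there follow by integrating by parts in time. The variational inequality for
$\mm$ follows from the pointwise inclusion \eqref{sys-m} by the definition of
the subdifferential, Green's formula, and \eqref{exch} below.

Let $q=6$ if $d=3$, and let $q\ge4$ be arbitrary if $d=2$. The constitutive
functions are defined for $\FF\in{\rm GL}^+(d)$, $\mm\in\R^d$, and
$\theta\in[0,\infty)$. A bound with $C_K$ is required for $\FF\in K$, for each
compact $K\subset{\rm GL}^+(d)$. With some $\delta>0$, we assume:
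\begin{subequations}\label{ass}
\begin{align}
&d<r\le p,\qquad s>2,\qquad\mu_0,\tau,\nu_1,\nu_2,\nu_\flat>0,\\
&\varphi\in C^1,\quad\varphi\ge\delta|\mm|^sJ,\quad
|\varphi'_{\mm}|\le C_K(1{+}|\mm|^{1+q/2}),\quad
|\varphi'_{\FF}|\le C_K(1{+}|\mm|^q),\label{ass-phi}\\
&\zeta'_{\FF},\zeta'_{\mm}\text{ continuous and zero at }\theta=0,\quad
|\TT_\zeta|+|\zeta'_{\mm}/J|^2\le C\big(1+(\varphi{+}\theta)/J\big),\label{ass-zeta}\\
&\omega\in C^1,\quad\omega(\FF,\mm,0)=0,\quad\delta/J\le\omega'_\theta\le C_K,\quad
|\omega'_{\FF}|\le C_K(1{+}\theta),\quad|\omega'_{\mm}|\le C_K,\label{ass-om}\\
&0<\kappa\in C^1,\qquad\GG,\hc,\cK\text{ continuous},\notag\\
&\qquad|\GG|\le C_K,\quad0\le\hc\le C_K(1{+}\theta^{1/2}),\quad
1/C_K\le\cK\le C_K,\\
&h:\Sigma{\times}[0,\infty)\to\R\text{ Carath\'eodory},\quad
-C\theta\le h(t,x,\theta)\le h_{\max}(t,x),\quad h_{\max}\in L^1(\Sigma),\\
&\grav\in L^1(I;L^\infty),\quad\kk\in L^2(\Sigma),\quad
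\hext\in W^{1,1}(I;L^{s'})\cap L^2(Q),\\
&\varrho_0,\FF_0\in W^{1,r},\quad\varrho_0,\det\FF_0>0\text{ on }\bar\Omega,\quad
\vv_0\in L^2,\quad\mm_0\in H^1,\quad0\le\theta_0\in L^1.\label{ass-ic}
\end{align}
\end{subequations}
Note that \eqref{ass-phi} gives $\varphi\le C_K(1{+}|\mm|^q)$. Hence $s\le q$
and $H^1\subset L^q\subset L^s$.

\begin{theorem}[Existence and regularity]\label{thm}
Let \eqref{ass} hold and let $T>0$ be arbitrary.
\begin{itemize}
\item[\rm(i)] There is a weak solution. In particular, $\varrho>0$,
$\theta\ge0$, $\nabla\varrho,\nabla\FF\in C(I;L^r)$, $\pt\FF\in L^p(I;L^r)$,
$\nabla\mm\in C(I;L^2)$, and $\pt\mm,\nabla^2\mm\in L^2(Q)$. Moreover,
$\theta\in L^\mu(I;W^{1,\mu})$ for all $1\le\mu<(d{+}2)/(d{+}1)$, and
\[
\pt\varrho\in L^\sigma(I;L^{r\sigma/(r+\sigma)})\quad\text{for}\quad
3\le\sigma\le\sigma_*:=\min\Big\{2p,\ \frac{p(d+4)}{d+2-2d/r}\Big\}.
\]
\item[\rm(ii)] Every weak solution satisfies \eqref{mech} and \eqref{total} for
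every $t\in I$.
\end{itemize}
\end{theorem}

\begin{remark}[{\sl Comparison with the statement in} \cite{R}]\label{rem-compare}
We refer to the arXiv version of February 2023.

(a) The signs of $\KK$, $\Ss$, $\mathscr S$, the magnetic pressure and the
boundary heat flux, and a factor $\mu_0$ in $\xi$, vary between formulas in
\cite{R}. We use those for which its energy balances hold. The stresses $\TT$
and $\TT_\zeta$ are taken to be symmetric there, and then $\nabla\vv$ may be
replaced by $\ee(\vv)$ in their powers. We need neither symmetry nor frame
indifference.

(b) The printed condition $\zeta''_{\theta\theta}\le-\delta/J$ gives
$\omega'_\theta\ge\delta\theta/J^2$, which contradicts the printed condition
$\omega'_\theta\le C_K$. The accompanying text describes it as a bound on the
heat capacity that yields $\omega\ge\delta\theta/J$, which is our
\eqref{ass-om}. The regularity at $\theta=0$ in (\ref{ass}c,d) holds if $\zeta$
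is $C^2$ up to $\theta=0$ and vanishes there, and it also admits the term
$\theta(1-\ln\theta)$ of \cite[Example~2.5]{R}.

(c) No condition on $\tau$, $\hc$, or $\varphi'_{\FF}$ is listed in \cite{R},
nor is $\hext\in L^2(Q)$. Its proof uses $\tau>0$, boundedness of $\hc$ and
$\varphi'_{\FF}$ along approximate solutions, and $\hext\in L^2(Q)$. Our other
assumptions on the data are the same as or weaker than those of \cite{R}.

(d) The range stated in \cite{R} is $3\le\sigma<p(pd{+}4p{-}2d)/(4p{-}2d)$. For
$d=2$ it is contained in ours. For $d=3$, any part of it beyond $\sigma_*$ is
false, by Remark~\ref{rem-sharp}.

(e) If the data lie in $W^{1,r}$ with $r>p$, Theorem~\ref{thm} applies with
$r=p$. The $W^{1,r}$-bound claimed in \cite{R} for this case rests on its
Lemma~3.3, which fails for $r>p$. Indeed, a velocity locally equal to
$f(x_2)\ee_1$ produces $\FF=\mathbb I+tf'(x_2)\ee_1{\otimes}\ee_2$, and $f''$
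need only lie in $L^p$.
\end{remark}

\subsection{Auxiliary results: four decoupled problems}

The constants in this subsection stay bounded as $T$ decreases. Put
\[
\cW=C(I;L^2)\cap L^2(I;H^1),\qquad\cD=L^p(I;L^\infty)+L^\infty(I;L^r).
\]
The Gagliardo--Nirenberg inequality \cite{N} gives $\cM\subset L^{q+4}(Q)$, and
$\cW\subset L^{c_1}(I;L^{c_2})$ for $2<c_1,c_2<\infty$ with
$2/c_1+d/c_2\ge d/2$. Since $p>2$ and $r>d$, H\"older's inequality then gives,
for some $\eps>0$,
\begin{equation}\label{prod}
\|bz\|_{L^{2+\eps}(Q)}\le C\|b\|_{\cD}\|z\|_{\cW}.
\end{equation}
We often use two facts about a set bounded in $L^{2+\eps}(Q)$. Its
$L^2(Q)$-norms are $O(T^\lambda)$ for some $\lambda>0$. On it, convergence in
measure implies convergence in $L^2(Q)$, by Vitali's theorem.

We also use two standard theorems.

\emph{Aubin--Lions--Simon theorem} \cite[Corollary~4]{S}. Let
$X\Subset Y\subset Z$ be Banach spaces. A set bounded in $L^c(I;X)$,
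$c<\infty$, with time derivatives bounded in $L^1(I;Z)$ is relatively compact
in $L^c(I;Y)$. A set bounded in $L^\infty(I;X)$ with time derivatives bounded
in $L^c(I;Z)$, $c>1$, is relatively compact in $C(I;Y)$.

\emph{Lions' theorem} (\cite[Ch.~2]{L}; in this form
\cite[Theorem~4.2.4]{PR} with zero noise). Let $X\subset H\subset X^*$ be a
Gelfand triple of separable Hilbert spaces. Let $B(t):X\to X^*$ be continuous,
monotone, and measurable in $t$. Suppose that, for some $\gamma\in L^2(I)$ and
$c>0$,
\[
\|B(t)z\|_{X^*}\le C\|z\|_X+\gamma(t),\qquad
\langle B(t)z,z\rangle\ge c\|z\|_X^2-C\|z\|_H^2-\gamma(t)^2 .
\]
Then $z'+B(t)z=0$ with $z(0)=z_0\in H$ has a unique solution in
$L^2(I;X)\cap H^1(I;X^*)\subset C(I;H)$. In this space
$\frac{\d}{\d t}\|z\|_H^2=2\langle z',z\rangle$.

\begin{lemma}[Transport]\label{lem-tr}
For $\vv\in L^p(I;V)$ and $\varrho_0,\FF_0$ as in \eqref{ass-ic}, the equations
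\eqref{sys-tr} have a unique solution in $C(I;W^{1,r})\cap W^{1,p}(I;L^r)$. It
satisfies $\varrho,J>0$, and
\[
\cN_0:=\|\varrho\|_{W^{1,r}}+\|\FF\|_{W^{1,r}}+\|1/\varrho\|_\infty+\|1/J\|_\infty
\]
is bounded on $I$ in terms of $\cN_0(0)$ and $\|\vv\|_{L^1(I;V)}$. If
$\vv_n\to\vv$ weakly in $L^p(I;V)$, then $(\varrho_n,\FF_n)\to(\varrho,\FF)$
uniformly. If $\vv_n\to\vv$ strongly, then also $\nabla\FF_n\to\nabla\FF$ in
$L^r(Q)$.
\end{lemma}

\begin{proof}
The field $\vv\in L^1(I;C^1(\bar\Omega))$ is tangent to $\Gamma$, so its flow
$\yy(t)$ consists of $C^1$-diffeomorphisms of $\bar\Omega$. The $C^1$-norms of
$\yy(t)$ and $\yy(t)^{-1}$ are bounded in terms of $\|\vv\|_{L^1(I;V)}$, and both
maps depend continuously in $C^1$ on $t$ and $\vv$. Composition with such maps
is uniformly bounded on $W^{1,r}$. By density of smooth functions it is
therefore jointly continuous in the function and the map. Since $r\le p$, it
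follows that $\bm B=(\nabla\vv)\circ\yy$ lies in $L^1(I;W^{1,r})$ and depends
continuously on $\vv$.

In the Banach algebra $W^{1,r}$, solve the linear differential equations
\[
\bm Z'=\bm B\bm Z,\quad\bm Z(0)=\FF_0,\qquad
z'=-(\operatorname{tr}\bm B)z,\quad z(0)=\varrho_0,
\]
and put $\FF=\bm Z\circ\yy^{-1}$ and $\varrho=z\circ\yy^{-1}$. Gronwall's
inequality and the formula
$\det\bm Z/\det\FF_0=\varrho_0/z=\exp\int_0^t\operatorname{tr}\bm B$ give the
bound on $\cN_0$ and the last assertion. The substitution $x=\yy(t,X)$ shows
that \eqref{sys-tr} holds in distributions. The equations then bound
$\pt\varrho$ and $\pt\FF$ in $L^p(I;L^r)$.

The difference $\bm Y$ of two solutions in
$L^\infty(I;W^{1,r})\cap W^{1,p}(I;L^r)$ satisfies
$\frac{\d}{\d t}\|\bm Y\|_2^2\le C\|\nabla\vv\|_\infty\|\bm Y\|_2^2$, which gives
uniqueness. If $\vv_n\to\vv$ weakly, the solutions are bounded in this space,
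hence relatively compact in $C(\bar Q)$. Every limit solves \eqref{sys-tr}, as
one sees by writing
$(\vv{\cdot}\nabla)\FF=\div(\FF{\otimes}\vv)-\FF\div\vv$.
\end{proof}

\begin{lemma}[Momentum]\label{lem-v}
Let $\bar\vv\in L^p(I;V)$, and let $\varrho$ be the density transported by
$\bar\vv$. For $f\in L^{p'}(I;V^*)$ there is a unique
$\vv\in C(I;L^2)\cap L^p(I;V)$ with $\vv(0)=\vv_0$ and
\[
\cT\vv+\cA\vv=f+\varrho\grav,\qquad\text{where }\
\cT\vv:=\pt(\varrho\vv)+\div(\varrho\vv{\otimes}\bar\vv).
\]
For all $t\in I$ it satisfies
\begin{equation}\label{kin}
\int_\Omega\frac\varrho2|\vv|^2\Big|_0^t+\int_0^t\|\vv\|_V^p
=\int_0^t\langle f+\varrho\grav,\vv\rangle .
\end{equation}
If $\bar\vv_n\to\bar\vv$ weakly and $f_n\to f$ strongly, then $\vv_n\to\vv$
strongly in $L^p(I;V)$.
\end{lemma}

\begin{proof}
Let $\cX=L^{p'}(I;V^*)+L^1(I;L^2)$. We first show that if
$\zz\in L^\infty(I;L^2)\cap L^p(I;V)$ and $\cT\zz\in\cX$, then
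$\zz\in C(I;L^2)$ and
\begin{equation}\label{chain}
\int_\Omega\frac\varrho2|\zz|^2\Big|_{t_1}^{t_2}
=\int_{t_1}^{t_2}\langle\cT\zz,\zz\rangle .
\end{equation}
For $\zz\in W^{1,1}(I;V)$ this follows from the continuity equation. In
general, note that
\[
\|\div(\varrho\zz{\otimes}\bar\vv)\|_{L^{p'}(I;V^*)}\le C\|\zz\|_{L^{p/(p-2)}(I;L^2)},
\]
so that $\pt(\varrho\zz)\in\cX$. Reflect $\varrho$ and $\zz$ evenly at $t=T$, and
let a superscript $\eta$ denote the average over $(t,t+\eta)$. Then
\[
\pt(\varrho\zz^\eta)=\big(\pt(\varrho\zz)\big)^\eta+(\pt\varrho)\zz^\eta
-(\pt\varrho)^\eta\zz(\cdot+\eta).
\]
As $\eta\to0$, the last two terms cancel in $L^1(I;L^2)$, because
$\pt\varrho\in L^2(Q)$ and $\zz\in L^2(I;C(\bar\Omega))$. Hence
$\cT\zz^\eta\to\cT\zz$ in $\cX$. Apply \eqref{chain} to $\zz^\eta-\zz^{\eta'}$
and average over $t_1$. This shows that $\zz^\eta$ is Cauchy in $C(I;L^2)$, and
\eqref{chain} passes to the limit.

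Now \eqref{chain} gives \eqref{kin} and, with \eqref{mono}, uniqueness.

We prove existence and stability together. Let $\vv_n$ be either the solution
for $(\bar\vv_n,f_n)$, or a Galerkin solution for $(\bar\vv,f)$ in nested
finite-dimensional subspaces with dense union in $V$, with $\vv_n(0)\to\vv_0$
in $L^2$. In both cases $\vv_n$ satisfies \eqref{kin} with its own data. So it
is bounded in $L^\infty(I;L^2)\cap L^p(I;V)$; in particular the Galerkin
solutions exist on all of $I$. Along a subsequence, $\vv_n\to\vv$ weakly in
$L^p(I;V)$ and $\cA\vv_n\to\chi$ weakly in $L^{p'}(I;V^*)$.

By the equation, $t\mapsto\int_\Omega\varrho_n\vv_n{\cdot}\tilde\vv$ is
equicontinuous for $\tilde\vv$ in a dense subset of $V$. Since
$\varrho_n\to\varrho$ uniformly, $\vv_n(t)\to\vv(t)$ weakly in $L^2$, and so
strongly in $V^*$, for every $t$. Ehrling's inequality
$\|\zz\|_2\le\eta\|\zz\|_V+C_\eta\|\zz\|_{V^*}$ then gives $\vv_n\to\vv$ in
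$L^2(Q)$. Therefore $\cT\vv+\chi=f+\varrho\grav$ and $\vv(0)=\vv_0$. By
\eqref{kin} for $\vv_n$, lower semicontinuity, and \eqref{chain} for $\vv$,
\[
\limsup_{n\to\infty}\int_0^T\langle\cA\vv_n,\vv_n\rangle
\le\int_0^T\langle f+\varrho\grav,\vv\rangle-\int_\Omega\frac\varrho2|\vv|^2\Big|_0^T
=\int_0^T\langle\chi,\vv\rangle .
\]
By \eqref{mono}, $\vv_n\to\vv$ in $L^p(I;V)$, and so $\chi=\cA\vv$. Uniqueness
gives convergence of the whole sequence.
\end{proof}

\begin{lemma}[Magnetization]\label{lem-m}
Let $a$ and $\GG$ be measurable on $Q$, with $c_0\le a\le1/c_0$, $\GG$
skew-symmetric, and $|\GG|\le1/c_0$ for some $c_0>0$. Let
$\ff,\cc,\hc\in L^2(Q)$ with $\hc\ge0$, and put $L=1-\Delta$. There is a unique
$\mm\in\cM$ with $\mm(0)=\mm_0$ such that
\begin{equation}\label{lin-m}
\tau\rr+\hc\operatorname{Dir}(\rr)-\GG\rr\ni\ff-aL\mm\quad\text{a.e.\ in }Q,
\qquad\text{where }\ \rr=\pt\mm-\cc .
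\end{equation}
It satisfies
$\|\mm\|_{\cM}\le C(\|\mm_0\|_{H^1}+\|(\ff,\cc,\hc)\|_{L^2(Q)})$. If $a_n$ and
$\GG_n$ converge in measure with the same $c_0$, and $\ff_n,\cc_n,h_{{\rm c},n}$
converge in $L^2(Q)$, then $\mm_n\to\mm$ in $C(I;H^1)$ and $\rr_n\to\rr$ in
$L^2(Q)$.
\end{lemma}

\begin{proof}
At each point of $Q$, the left-hand side of \eqref{lin-m} is a maximal and
strongly monotone function of $\rr\in\R^d$. Its inverse $\cR$ is thus
single-valued, with $\cR(0)=0$ and
\begin{equation}\label{coco}
(\cR\zz_1-\cR\zz_2){\cdot}(\zz_1-\zz_2)\ge\tau|\cR\zz_1-\cR\zz_2|^2,\qquad
|\zz|\le C|\cR\zz|+\hc .
\end{equation}
In particular $\cR$ is $1/\tau$-Lipschitz. A change of the coefficients can be
moved to the right-hand side of the inclusion, which gives
\begin{equation}\label{Rcont}
|\cR_n\zz-\cR\zz|\le C\big(|h_{{\rm c},n}-\hc|+|\GG_n-\GG||\zz|\big).
\end{equation}
The inclusion \eqref{lin-m} is the equation $\pt\mm=\cR(\ff-aL\mm)+\cc$.

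Take $X=H^2_{\rm N}$ and $H=H^1$. Since $L:X\to L^2$ is an isomorphism, we may
identify $X^*$ with $L^2$ through
$\langle\zz,\tilde\mm\rangle=\int_\Omega\zz{\cdot}L\tilde\mm$. This pairing
extends the scalar product of $H$. Let $B\mm=-\cR(\ff-aL\mm)-\cc$. With
$\zz_i=\ff-aL\mm_i$ and $\zz=\ff-aL\mm$, \eqref{coco} gives
\begin{align*}
\langle B\mm_1-B\mm_2,\mm_1-\mm_2\rangle
&=\int_\Omega\frac{(\cR\zz_1-\cR\zz_2){\cdot}(\zz_1-\zz_2)}a
\ge c_0\tau\|\cR\zz_1-\cR\zz_2\|_2^2,\\
\langle B\mm,\mm\rangle&=\int_\Omega\frac{\cR\zz{\cdot}(\zz-\ff)}a-\cc{\cdot}L\mm
\ge c\|L\mm\|_2^2-C\|(\ff,\cc,\hc)\|_2^2 .
\end{align*}
Lions' theorem yields the solution. The second line and the equation yield the
bound.

For stability, put $\zz_n=\ff_n-a_nL\mm_n$ and $\tilde\zz_n=\ff_n-a_nL\mm$. Then
$\pt(\mm_n-\mm)=\cR_n\zz_n-\cR_n\tilde\zz_n+\bm\epsilon_n$, where
$\bm\epsilon_n=\cR_n\tilde\zz_n-\cR\zz+\cc_n-\cc$ tends to $0$ in $L^2(Q)$ by
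\eqref{Rcont} and dominated convergence. Testing by $L(\mm_n-\mm)$ gives
\[
\tfrac12\|(\mm_n-\mm)(t)\|_{H^1}^2
+c_0\tau\int_0^t\|\cR_n\zz_n-\cR_n\tilde\zz_n\|_2^2
\le\|\bm\epsilon_n\|_{L^2(Q)}\|L(\mm_n-\mm)\|_{L^2(Q)}\to0 .
\]
This proves both convergences.
\end{proof}

For the heat equation, let $\cY_\mu$ be the space of
$w\in C(I;L^1)\cap L^\mu(I;W^{1,\mu})$ with $\pt w\in L^1(I;(W^{2,p})^*)$. We
consider the linear problem
\begin{equation}\label{lin-w}
\pt w-\div(\alpha\nabla w-\bb w-\jj)=f,\qquad
(\alpha\nabla w-\bb w-\jj){\cdot}\nn=f_\Gamma,\qquad w(0)=w_0,
\end{equation}
in the weak sense of \eqref{weak-w}.

\begin{lemma}[Heat]\label{lem-w}
Let $c_0\le\alpha\le1/c_0$ and $\|\bb\|_{\cD}\le1/c_0$, and let $T$ be small
enough, depending on $c_0>0$. There is a linear solution operator for
\eqref{lin-w},
\[
(w_0,f,f_\Gamma,\jj)\mapsto w:\quad
L^1(\Omega)\times L^1(Q)\times L^1(\Sigma)\times L^2(Q)\to\cY_\mu,
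\]
with norm at most $C(c_0,\mu)$ for every $1\le\mu<(d{+}2)/(d{+}1)$. It has the
following properties.
\begin{itemize}
\item[\rm(a)] If $\alpha_n$ and $\bb_n$ converge in measure with the same $c_0$,
and the data converge in norm, then $w_n\to w$ in $\cY_\mu$.
\item[\rm(b)] If $w_0\ge0$, and if $f\ge0$, $f_\Gamma\ge0$, and $\jj=0$ a.e.\
where $w<0$, then $w\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
First let the data be square integrable. For $\bb=0$, Lions' theorem gives a
unique solution in $\cW$. By \eqref{prod},
$\|\bb z\|_{L^2(Q)}\le CT^\lambda\|z\|_{\cW}$, so for small $T$ the contraction
principle gives a unique solution in $\cW$ for general $\bb$. Let
$\beta\in C^2(\R)$ be convex with $\beta'$ and $\beta''$ bounded. Testing by
$\beta'(w)$ and using Young's inequality gives
\begin{equation}\label{beta}
\int_\Omega\beta(w)\Big|_0^t+\frac{c_0}2\int_0^t\!\!\int_\Omega\beta''(w)|\nabla w|^2
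\le\int_0^t\!\!\int_\Omega\Big(f\beta'(w)+\frac{\beta''(w)}{2c_0}|\bb w+\jj|^2\Big)
+\int_0^t\!\!\int_\Gamma f_\Gamma\beta'(w).
\end{equation}

By linearity we may assume that the data have norm at most $1$ in the space of
the statement. For $0<\eta\le\frac12$, choose $\beta(0)=\beta'(0)=0$ and
$\beta''(w)=(1{+}|w|)^{-1-\eta}$, and put $z=(1{+}|w|)^{(1-\eta)/2}\in\cW$. Then
\[
|\beta'|\le\frac1\eta,\quad\beta(w)\ge\frac{|w|-1}2,\quad z^2\le1+|w|,\quad
|\nabla z|^2\le\beta''(w)|\nabla w|^2,\quad\beta''(w)w^2\le z^2 .
\]
Hence \eqref{beta} gives
\[
\|w\|_{C(I;L^1)}+\|z\|_{\cW}^2\le C/\eta+CT^{2\lambda}\|z\|_{\cW}^2
\]
with $C$ independent of $\eta$. For small $T$ the last term is absorbed. Now
$z$ is bounded in $L^{2+4/d}(Q)$, and
\[
|w|+|\nabla w|\le4z^{(1+\eta)/(1-\eta)}(z+|\nabla z|).
\]
This bounds $w$ in $L^\mu(I;W^{1,\mu})$ for
$\frac1\mu=\frac12+\frac{1+\eta}{1-\eta}\frac d{2d+4}$, and
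$\mu\to(d{+}2)/(d{+}1)$ as $\eta\to0$. Since $W^{1,1}\subset L^{r'}$, we also
have
\[
\|\bb w\|_{L^1(Q)}\le C\big(\|w\|_{C(I;L^1)}+\|w\|_{L^1(I;W^{1,1})}\big).
\]
So the equation bounds $\pt w$. The operator extends by density, and the
extension still solves \eqref{lin-w}.

(a) The operators are uniformly bounded, so it suffices to consider fixed
square-integrable data. Then $w_n-w$ solves the $n$-th problem with the single
nonzero datum $\jj=(\bb_n-\bb)w-(\alpha_n-\alpha)\nabla w$. This tends to $0$
in $L^2(Q)$ by \eqref{prod} and dominated convergence.

(b) Take $\beta=0$ on $[0,\infty)$ with $\beta''\ge0$ supported in $[-1,0]$ and
$\int\beta''=1$. Put $\beta_\eta(w)=\eta\beta(w/\eta)$. For $\beta_\eta$,
inequality \eqref{beta} without the gradient term extends to $L^1$-data by
dominated convergence, since $\bb\in L^2(Q)$ and
$\beta''_\eta(w)w^2\le C\eta$. Under the hypotheses of (b) it gives
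$\int_\Omega\beta_\eta(w(t))\le C\eta\|\bb\|_{L^2(Q)}^2$. As $\eta\to0$,
$\beta_\eta(w)\to\max(-w,0)$, so $w\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

We measure the state at a given time by
\[
\cN=\cN_0+\|\vv\|_2+\|\mm\|_{H^1}+\|w\|_1 .
\]
Steps 1--4 prove the following local assertion.

\medskip
\emph{For every $M$ there is $T_M>0$ such that, for any $t_0\in[0,T)$ and any
state at time $t_0$ satisfying \eqref{ass-ic} and $\cN\le M$, a weak solution
exists on $[t_0,t_0+T_M]\cap I$. It has $\theta\in L^\mu(W^{1,\mu})$ for all
$1\le\mu<(d{+}2)/(d{+}1)$.}

\medskip
In these steps we shift $t_0$ to $0$ and write $I=[0,T]$ for the short
interval. A constant $C$ depends only on $M$, the domain, the material, and the
norms of the loads on the original interval. A constant $C_R$ may also depend
on a radius $R$, chosen in Step~2. We call a quantity \emph{small} if it is at
most $C_RT^\lambda$ for some $\lambda>0$. We choose $T_M$ after $R$, so that
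each of the finitely many small quantities below is at most $1$.

\step{Step 1: the fixed-point mapping}
Let $\cB_v$ and $\cB_m$ be the closed balls of radius $R$ in $L^p(I;V)$ and
$\cM$. Let $\cB_w$ be the closure in $L^1(Q)$ of the ball of radius $R$ in
$\cY_{6/5}$. Its elements are bounded by $R$ in $L^\infty(I;L^1)$ and
$L^{6/5}(I;W^{1,6/5})$. By the Aubin--Lions--Simon theorem, $\cB_m$ is compact in
$L^2(I;H^1)$ and $\cB_w$ is compact in $L^1(Q)$. We work in the closed convex
set
\[
\cB=\cB_v\times\cB_m\times\cB_w\subset L^p(I;V)\times L^2(I;H^1)\times L^1(Q).
\]

Let $(\bar\vv,\bar\mm,\bar w)\in\cB$, and let $(\varrho,\FF)$ be transported by
$\bar\vv$. The norm $\|\bar\vv\|_{L^1(I;V)}\le RT^{1/p'}$ is small, so
$\cN_0\le C$ by Lemma~\ref{lem-tr}. Thus $\FF$ takes values in a compact set
$K\subset{\rm GL}^+(d)$ independent of $R$. Define $\bar\theta$, in $Q$ and
through traces on $\Sigma$, by
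\[
\omega(\FF,\bar\mm,\bar\theta)=\bar w^+:=\max(\bar w,0).
\]
By \eqref{ass-om}, $\bar\theta$ is a $C^1$-function of $(\FF,\bar\mm,\bar w^+)$,
and $0\le\bar\theta\le C\bar w^+$. A bar on any other quantity means that it is
evaluated for the fields $(\FF,\bar\mm,\bar\theta)$. We define
$\Phi(\bar\vv,\bar\mm,\bar w)=(\vv,\mm,w)$ in three stages.

First, $\vv$ is given by Lemma~\ref{lem-v} with $f=\kk-\bar\Pi$.

Second, $\mm$ and $\rr$ are given by Lemma~\ref{lem-m} with the coefficients
$a=\kappa(\FF)/J$, $\bar\GG$, $\bar h_{\rm c}$, and
\[
\ff=\mu_0\bar\hh-\bar\psi'_{\mm}/J+(\nabla\bar\mm)\nabla a+a\bar\mm,\qquad
\cc=\WW(\vv)\bar\mm-(\vv{\cdot}\nabla)\bar\mm .
\]

Third, $w$ is given by Lemma~\ref{lem-w} with
$w_0=\omega(\FF_0,\mm_0,\theta_0)$ and
\begin{align*}
&\alpha=\frac{\bar\cK}{\bar\omega'_\theta},\qquad\bb=\vv+\dd,\qquad
\jj=\dd+\alpha(\nabla\bar\mm)^\top\bar\omega'_{\mm},\qquad\text{where }\
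d_k=\frac{\alpha\,\bar\omega'_{\FF}{:}\partial_k\FF}{1+\bar w^+},\\
&f=\nu_1|\ee(\vv)|^p+\nu_2|\nabla^2\vv|^p+\tau|\rr|^2+\bar h_{\rm c}|\rr|
+\bar\TT_\zeta{:}\nabla\vv
+\bar\zeta'_{\mm}{\cdot}\big(\rr+\WW(\vv)\bar\mm\big)/J,\\
&f_\Gamma=h(\bar\theta)+\tfrac12\nu_\flat|\vv|^p .
\end{align*}
The next step verifies the hypotheses of the three lemmas.

\step{Step 2: invariance of $\cB$}
For $\FF\in K$, the stresses $\TT,\TT_\zeta,\KK,\Ss$ and the magnetic force are
bounded pointwise by $C(1+|\mm|^q+|\nabla\mm|^2+\theta+|\hh|(|\mm|+|\nabla\mm|))$.
Also $\|\mathscr S\|_{p'}\le C\|\mm\|_{H^1}^2$, because $p>d$. Since
$V\subset C^1(\bar\Omega)$, we obtain
\begin{equation}\label{Pi-est}
\|\bar\Pi(t)\|_{V^*}\le C_R\big(1+\|\hext(t)\|_2\big),\qquad
\|\bar\TT_\zeta(t)\|_1\le C_R .
\end{equation}
As $p'<2$, the norms of $\bar\Pi$ in $L^{p'}(I;V^*)$ and of $\bar\TT_\zeta$ in
$L^{p'}(I;L^1)$ are small. So \eqref{kin} gives $\|\vv\|_{L^p(I;V)}\le C$.

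Next, $\bar\mm$ and $\nabla\bar\mm$ lie in $\cW$, while $\vv$, $\nabla\vv$,
$\nabla a$, and $\nabla\FF$ are bounded by $C$ in $\cD$. By \eqref{ass-om},
$|\dd|\le C|\nabla\FF|$. Using \eqref{prod}, the growth conditions,
$\bar\mm\in L^{q+4}(Q)$, and $\bar\theta\in L^{6/5}(Q)$, we find $\eps>0$ such
that
\begin{equation}\label{list}
\bar\zeta'_{\mm},\quad\bar h_{\rm c},\quad\ff-\mu_0\bar\hh,\quad
\WW(\vv)\bar\mm,\quad\cc,\quad\jj\qquad
\text{are bounded by $C_R$ in $L^{2+\eps}(Q)$.}
\end{equation}
Their $L^2(Q)$-norms are therefore small, and so is
$\|\nabla\bar u\|_{L^2(Q)}\le RT^{1/2}$. Lemma~\ref{lem-m} gives
$\|\mm\|_{\cM}+\|\rr\|_{L^2(Q)}\le C$.

Finally, $1/C\le\alpha\le C$ and $\|\bb\|_{\cD}\le C$. The last three terms of
$f$ are small in $L^1(Q)$, so $\|f\|_{L^1(Q)}\le C$. We have
$|h(\bar\theta)|\le h_{\max}+C|\bar w|$, and $\|\bar w\|_{L^1(\Sigma)}$ is small
by the trace theorem, so $\|f_\Gamma\|_{L^1(\Sigma)}\le C$. For short $T$,
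Lemma~\ref{lem-w} gives $\|w\|_{\cY_{6/5}}\le C$.

The three bounds on $\vv$, $\mm$, and $w$ do not depend on $R$. We take $R$
larger than all of them and then fix $T_M$. Then $\Phi(\cB)\subset\cB$.

\step{Step 3: compactness and continuity}
Every sequence in $\cB$ has a subsequence with $\bar\vv_n\to\bar\vv$ weakly in
$L^p(I;V)$, $\bar\mm_n\to\bar\mm$ in $L^2(I;H^1)$, and $\bar w_n\to\bar w$ in
$L^1(Q)$. Then $\FF_n\to\FF$ uniformly and $\bar\theta_n\to\bar\theta$ in
$L^1(Q)$. Passing to a further subsequence, $(\bar\mm_n,\bar\theta_n)(t)$
converges in $H^1\times L^1$ for a.a.\ $t$. By the growth bounds of Step~2 and
the continuity of Nemytskii operators, $\bar\Pi_n(t)$ and
$\bar\TT_{\zeta,n}(t)$ converge in $V^*$ and $L^1$ for these $t$. By
\eqref{Pi-est} and dominated convergence,
\[
\bar\Pi_n\to\bar\Pi\ \text{ in }L^{p'}(I;V^*),\qquad
\bar\TT_{\zeta,n}\to\bar\TT_\zeta\ \text{ in }L^{p'}(I;L^1).
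\]
Lemma~\ref{lem-v} gives $\vv_n\to\vv$ strongly in $L^p(I;V)$. Since $\cB_m$ and
$\cB_w$ are compact, $\Phi(\cB)$ is relatively compact.

Suppose now that $\bar\vv_n\to\bar\vv$ strongly. Then
$\nabla\FF_n\to\nabla\FF$ in $L^r(Q)$. Hence $a_n$, $\bar\GG_n$, $\alpha_n$,
$\bb_n$, and all functions in \eqref{list} converge in measure. The functions in
\eqref{list} thus converge in $L^2(Q)$, as does $\bar\hh_n$. By
Lemma~\ref{lem-m}, $\mm_n\to\mm$ in $C(I;H^1)$ and $\rr_n\to\rr$ in $L^2(Q)$.
Consequently $f_n\to f$ in $L^1(Q)$. Compactness of the trace operator gives
\[
\|z\|_{L^1(\Gamma)}\le\eta\|z\|_{W^{1,6/5}}+C_\eta\|z\|_1\quad\text{for every }\eta>0,
\]
so $\bar w_n\to\bar w$ and $f_{\Gamma,n}\to f_\Gamma$ in $L^1(\Sigma)$. By
Lemma~\ref{lem-w}(a), $w_n\to w$. The limit does not depend on the subsequence,
so $\Phi$ is continuous. By Schauder's theorem it has a fixed point.

\step{Step 4: the local solution}
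At the fixed point, $\rr=\mo$ and $\ff-aL\mm=\heff$. So \eqref{sys-tr},
\eqref{sys-m}, and \eqref{weak-v} hold with $\theta:=\bar\theta$. Where $w<0$ we
have $\theta=0$, and there $\zeta'_{\FF}$, $\zeta'_{\mm}$, $\omega'_{\FF}$, and
$\omega'_{\mm}$ vanish. Thus $f\ge0$, $f_\Gamma\ge0$, and $\jj=0$ on this set.
Lemma~\ref{lem-w}(b) gives $w\ge0$, that is, $w=\omega(\FF,\mm,\theta)$. In
particular $\theta\in C(I;L^1)$ and $\theta(0)=\theta_0$. The chain rule gives
\[
\cK\nabla\theta=\alpha\nabla w-(1+w)\dd-\alpha(\nabla\mm)^\top\omega'_{\mm}
=\alpha\nabla w-\bb w-\jj+w\vv .
\]
Since $r>d$, we have $\|w\nabla\FF\|_\mu\le C\|w\|_{W^{1,\mu}}$. Hence
$\theta\in L^\mu(I;W^{1,\mu})$ for all $\mu<(d{+}2)/(d{+}1)$, and \eqref{lin-w}
becomes \eqref{weak-w}. This proves the local assertion.

\step{Step 5: energy balances}
Consider any weak solution. The kinetic energy obeys \eqref{kin} with
$f=\kk-\Pi$, by \eqref{Pi-est} and Lemma~\ref{lem-v}. We differentiate the other
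three parts of $\cE$. Each is continuous in time.

For the stored energy, $\FF\in W^{1,r}(Q)$ and $\mm\in H^1(Q)$. Moreover
$\varphi'_{\mm}\in L^2(Q)$ and $\varphi'_{\FF}\in L^{r'}(Q)$; for $d=3$ the latter
uses $\mm\in L^{10}(Q)$ and $r'<3/2$. So $\varphi/J\in W^{1,1}(Q)$. As
$\pt(1/J)+\div(\vv/J)=0$ and $\vv{\cdot}\nn=0$,
\begin{equation}\label{stored}
\frac{\d}{\d t}\int_\Omega\frac\varphi J
=\int_\Omega\frac{\varphi'_{\FF}\FF^\top}J{:}\nabla\vv
+\frac{\varphi'_{\mm}}J{\cdot}\dot\mm .
\end{equation}

For the exchange energy, we have
\[
\frac{\d}{\d t}\int_\Omega\frac a2|\nabla\mm|^2
=\int_\Omega\frac{\pt a}2|\nabla\mm|^2-\div(a\nabla\mm){\cdot}\pt\mm .
\]
This is clear if $\mm$ is smooth in time with values in $H^2_{\rm N}$. It
extends to $\cM$ by mollification, because
$\|\,|\nabla\mm|^2\|_{r'}\le C\|\mm\|_{H^1}\|\mm\|_{H^2}$ and
$\div(a\nabla\mm)\in L^2(Q)$ by \eqref{prod}. For a.a.\ $t$, Green's formula and
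\eqref{bc} give
\[
\int_\Omega\div(a\nabla\mm){\cdot}(\vv{\cdot}\nabla)\mm
=\int_\Omega\KK{:}\nabla\vv+\tfrac12\div(a\vv)|\nabla\mm|^2 .
\]
Since $\pt a+\div(a\vv)=\kappa'\FF^\top{:}\nabla\vv/J$, it follows that
\begin{equation}\label{exch}
\frac{\d}{\d t}\int_\Omega\frac a2|\nabla\mm|^2
=\int_\Omega\Big(\frac{|\nabla\mm|^2\kappa'\FF^\top}{2J}+\KK\Big){:}\nabla\vv
-\div(a\nabla\mm){\cdot}\dot\mm .
\end{equation}

The magnetostatic part of $\cE$ equals
$-\mu_0\int_\Omega(\hext+\frac12\nabla u){\cdot}\mm$. Here
$\mm\in C(I;L^s)\cap H^1(I;L^2)$ and $\mm\mapsto\nabla u$ is symmetric. So, again
by mollification in time, its derivative is
\begin{equation}\label{magn}
-\mu_0\int_\Omega\pt\hext{\cdot}\mm+\hh{\cdot}\dot\mm
-\hh{\cdot}(\vv{\cdot}\nabla)\mm .
\end{equation}

Finally, Green's formula and the skew-symmetry of $\WW(\vv)$ give
\[
\int_\Omega\Ss{:}\nabla\vv+\mathscr S_{ijk}\partial_j\partial_kv_i
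=-\int_\Omega\heff{\cdot}\WW(\vv)\mm .
\]
Therefore \eqref{stored}, \eqref{exch}, and \eqref{magn} add up to
\[
\langle\Pi,\vv\rangle-\int_\Omega\big(\heff{\cdot}\mo+\xad+\mu_0\pt\hext{\cdot}\mm\big).
\]
By \eqref{sys-m}, $\heff{\cdot}\mo=\tau|\mo|^2+\hc|\mo|$. Adding \eqref{kin}
proves \eqref{mech}. Adding also \eqref{weak-w} with $\phi=1$ proves
\eqref{total}. This is assertion (ii).

\step{Step 6: global existence and regularity}
We return to the original interval $I$. Consider a weak solution on
$[0,t]\subset I$. Constants now depend only on the data. Put
\[
E=\int_\Omega\frac\varrho2|\vv|^2+\frac\varphi J+\frac a2|\nabla\mm|^2+w
\ \ge\ \delta\|\mm\|_s^s .
\]
Since $s>2$, the magnetostatic energy is at most $\frac12E+C$ in absolute value.
The mass $\int_\Omega\varrho$ is constant, so
\[
\cP\le C\big(\|\grav\|_\infty+\|\pt\hext\|_{s'}\big)(1+E)
+\tfrac12\nu_\flat\|\vv\|_{L^p(\Gamma)}^p+C\|\kk\|_{L^{p'}(\Gamma)}^{p'} .
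\]
With $h\le h_{\max}$, the balance \eqref{total} and Gronwall's inequality give
$E\le C$.

Since $\theta/J\le w/\delta$, \eqref{ass-zeta} now bounds $\|\TT_\zeta\|_1$ and
$\|\zeta'_{\mm}/J\|_2$. Also $\|\mm\|_2\le C$ and $\dot\mm=\mo+\WW(\vv)\mm$.
Therefore
\[
\|\xad\|_1\le C\big(\|\vv\|_V+\|\mo\|_2\big).
\]
By Young's inequality, \eqref{mech} gives $\int_0^t\|\vv\|_V^p\le C$.
Lemma~\ref{lem-tr} then bounds $\cN_0$. In particular $\varrho$ and $a$ are
bounded away from zero, and $E\le C$ yields $\cN\le M$ on $[0,t]$ with $M$
independent of $t$.

We apply the local assertion with this $M$ at the times $0,T_M,2T_M,\dots$ All
state variables are continuous in time, so the pieces join to a weak solution,
for which the bound $\cN\le M$ holds again. Finitely many steps reach $T$, and
the regularity of the pieces holds on all of $I$.

It remains to estimate $\pt\varrho=-\varrho\div\vv-\vv{\cdot}\nabla\varrho$. For
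$\sigma\le p$ the claim follows from $\pt\varrho\in L^p(I;L^r)$. For
$p<\sigma\le\sigma_*$, the Gagliardo--Nirenberg inequality gives
\[
\|\nabla\vv\|_{r\sigma/(r+\sigma)}+\|\vv\|_\sigma
\le C\|\vv\|_V^{p/\sigma}\|\vv\|_2^{1-p/\sigma}.
\]
Indeed, for the first term it requires $p/\sigma\ge\frac12$ and
$\frac1r\ge\frac1d+\frac12-\frac p\sigma(\frac2d+\frac12)$, which together say
$\sigma\le\sigma_*$. For the second it requires $\sigma\le p(d{+}4)/d$, which
follows from $\sigma\le2p$. The right-hand side lies in $L^\sigma(I)$, and
H\"older's inequality completes the proof of (i).\qed

\begin{remark}[{\sl Necessity of the corrections}]\label{rem-sharp}
This remark is not used in the proof.

(a) \emph{The external field.} If $\pt\mm$ and $\nabla^2\mm$ lie in $L^2(Q)$, as
claimed in \cite{R}, then all terms of \eqref{sys-m} other than $\mu_0\hext$ lie
in $L^2(Q)$. So $\hext\in L^2(Q)$ is necessary.

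(b) \emph{The exponent $\sigma_*$ is optimal.} Let $\grav=0$. Suppose that every
$\vv_0\in L^2$ admits a solution with $\pt\varrho\in L^\sigma(I;L^c)$, where
$c=r\sigma/(r{+}\sigma)$. For $\phi\in C_c^\infty(\Omega)$ put
$\Lambda(t)=\int_\Omega\varrho\vv{\cdot}\nabla\phi=\int_\Omega\phi\,\pt\varrho$.
Then $\|\Lambda\|_{L^\sigma(I)}\le C\|\phi\|_{c'}$, and \eqref{weak-v} gives
$\|\Lambda'\|_{L^{p'}(I)}\le C\|\phi\|_{W^{3,p}}$. Hence
\[
|\Lambda(0)|\le C\big(t^{-1/\sigma}\|\phi\|_{c'}+t^{1/p}\|\phi\|_{W^{3,p}}\big)
\quad\text{for }0<t\le T .
\]
Optimizing in $t$ and applying the uniform boundedness principle in $\vv_0$
yields
\[
\|\nabla\phi\|_2\le C\|\phi\|_{c'}^{\sigma/(p+\sigma)}\|\phi\|_{W^{3,p}}^{p/(p+\sigma)}.
\]
As $N\to\infty$, the choice $\phi=\phi_0(x)\sin(Nx_1)$ forces $\sigma\le2p$, and
$\phi=\phi_0(N(x-x_0))$ forces $\sigma\le p(d{+}4)/(d{+}2{-}2d/r)$. For example,
the range in \cite{R} exceeds $2p$ whenever $d=3$ and $p<6$.

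(c) \emph{Some growth bound on $\varphi'_{\FF}$ is needed.} Choose
$\mm_0\in H^1$ with $|\mm_0|=3k$ on cubes $B_k\subset\Omega$ of side $l_k$,
$k\ge1$, and choose $\FF_0$ with $\det\FF_0=x_1+{\rm const}$. Let $0\le\chi\le1$
be smooth, supported in $(-\frac32,\frac32)$, and equal to $1$ on $[-1,1]$. Put
$\zeta=\theta(1-\ln\theta)$, $\kappa=1$, and
\[
\varphi=2+|\mm|^4J+\sum_k\chi(|\mm|-3k)\sin(N_kJ).
\]
The other hypotheses on the free energy hold for any $N_k$. Suppose that a
solution with the regularity in (i) exists. For large $k$, the norms of $\pt\mm$
in $L^2(Q)$ and of $J$ in $L^\infty(I;W^{1,r})\cap W^{1,p}(I;L^r)$ are at most
$k$. So there is $t_k>0$, independent of $N_k$, such that for $t\le t_k$
\[
|J(t)-J(0)|\le l_k/4,\qquad\int_{E_k}|\nabla J|\le|B_k|/8,\quad
\text{where }E_k=B_k\cap\{|\mm(t)-\mm_0|>1\}.
\]
On every segment crossing $B_k$ in the direction $x_1$, $J$ covers an interval
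of length $l_k/2$. If $N_kl_k$ is large, this gives
$\int_{B_k}|\cos N_kJ||\nabla J|\ge|B_k|/4$. Removing $E_k$ and using H\"older's
inequality, we get $\int_{B_k\setminus E_k}|\cos N_kJ|\ge(|B_k|/8k)^{r'}$. On
$B_k\setminus E_k$ we have $\TT=(|\mm|^4+N_k\cos N_kJ)\mathbb I$. If
$N_k\ge k\,t_k^{-1}(8k/|B_k|)^{r'}$ for all $k$, then $\TT\notin L^1(Q)$,
contrary to \cite[Definition~3.1]{R}.
\end{remark}

\end{document}
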